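# A Short Proof of the Classification of Rational Knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Schubert's classification of unoriented and oriented rational knots and links from the Wirtinger presentation. The group of the link with fraction $p/q$ acts on $p$ columns of integers, and a peripheral element moves every column but one up or down by two. The resulting signs are Burde's dihedral linking numbers, obtained here without covering spaces. A parity argument recovers $q^{\pm1}$ modulo $2p$ from them.

*AMS Subject Classification:* 57K10

*Keywords:* rational knots and links, rational tangles, tangle fraction, link group, longitude, colorings.

## 1. Introduction

A rational tangle is made from two parallel arcs by repeatedly twisting neighbouring endpoints. Joining its two upper ends and its two lower ends gives its *numerator closure*. The knots and links obtained in this way are called *rational*, and they are also known as four-plats or 2-bridge links. Below, the word 'link' includes knots.

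Conway [C] attached to each rational tangle a fraction $p/q$. We write fractions in lowest terms with $p\ge0$, and we put $0=0/1$ and $\infty=1/0$. In this language Schubert's classification [S] takes the following form, see [KL].

**Theorem 1 (Schubert, 1956).** *Two rational tangles with fractions $p/q$ and $p'/q'$ have isotopic numerator closures if and only if*

1. *$p=p'$, and*
2. *$q\equiv q' \pmod p$ or $qq'\equiv1 \pmod p$.*

Call two oriented tangles *compatible* if their orientations extend to their numerator closures and the same ends point inward in both.

**Theorem 2 (Schubert, 1956).** *Two compatible oriented rational tangles with fractions $p/q$ and $p'/q'$, where $q$ and $q'$ are odd, have numerator closures that are isotopic as oriented links if and only if*

1. *$p=p'$, and*
2. *$q\equiv q' \pmod{2p}$ or $qq'\equiv1 \pmod{2p}$.*

The difficulty in both theorems is the necessity of condition 2. Schubert obtained it from a long geometric analysis of bridge presentations. The usual textbook proof passes to the double branched cover and quotes the classification of lens spaces [Re, Br, Bo], of which [PY] gives a concise proof. That route yields Theorem 1 only, because the cover does not see the orientation of the link. Burde [Bu] showed that the linking numbers in a further, dihedral, branched cover determine the oriented link. Kauffman and Lambropoulou [KL] deduced both theorems from the flyping theorem of Menasco and Thistlethwaite [MT].

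The proof given here needs no covering space, homology, torsion, knot polynomial or flype, and one argument handles knots and two-component links together. We write down two permutations of $\mathbb Z_p\times\mathbb Z$ and check that they satisfy the relations of the link group. The same calculation shows that the longitude records the signs $(-1)^{\lfloor kq/p\rfloor}$. An isotopy can only multiply the index $k$ by a unit modulo $p$, and looking at where the signs change then determines $q^{\pm1}$ modulo $2p$.

We work in the piecewise linear category and quote three basic facts, see [BZ], Chapters 1 and 3.

- **(A)** An orientation-preserving homeomorphism of $S^3$ is isotopic to the identity.
- **(B)** The group of an oriented link diagram is generated by the meridians of its arcs, with one relation at each crossing: passing under an arc with meridian $\nu$ changes the meridian $\mu$ to $\nu^{-e}\mu\nu^{e}$, where $e$ is the sign of the crossing. The product of the letters $\nu^e$ met along a component is a longitude of that component, in some framing.
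- **(C)** An isotopy of oriented links induces an isomorphism of their groups. Up to conjugation, it takes a meridian and longitude $(\mu,\lambda)$ of a component to $(\mu',\lambda'\mu'^{\,n})$, where $(\mu',\lambda')$ is such a pair for the corresponding component and $n\in\mathbb Z$.

Section 2 draws rational links on a pillowcase, where all the required isotopies come from affine maps. Section 3 constructs the action and proves that the signs are invariant. Section 4 contains the arithmetic, and Section 5 concludes the proofs.

Several ingredients have a long history. The pillowcase picture and the presentation of the group are classical, see [S, Ri, HT], and the colors in Section 3 are Fox's. The closest earlier work is Burde's, since our signs are his linking numbers. These numbers go back to Reidemeister and to Bankwitz and Schumann [BS]. Perko [P] computed them from Schubert's normal form, and Hartley and Murasugi [HM] gave general algebraic formulas for covering linking numbers. Our comparison of sign changes is a version modulo 2 of the method used in elementary proofs of White's theorem on lattice tetrahedra [Rz, KR].

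We therefore claim novelty for neither the invariant nor its completeness. The contribution is the direct argument, which replaces the covering space theory by formula (4) below. We know Burde's theorem through its statement in [CX, §5.3], and have not been able to compare his treatment of the arithmetic with Section 4.

## 2. Rational Tangles on the Pillowcase

**The fraction.** The tangles $[0]$ and $[\infty]$ consist of two horizontal and two vertical arcs respectively, and $[\pm1]$ are the two tangles with one crossing. A rational tangle is built from $[0]$ or $[\infty]$, with fraction $0/1$ or $1/0$, by attaching copies of $[\pm1]$. Attaching $[\pm1]$ on the left or right changes the fraction $p/q$ to $(p\pm q)/q$. Attaching it at the top or bottom changes $p/q$ to $p/(q\pm p)$. This is Conway's continued fraction, evaluated one crossing at a time.

**The pillowcase.** Let $\Sigma$ be the quotient of $\mathbb R^2$ by the maps $z\mapsto\pm z+2v$, $v\in\mathbb Z^2$. It is a sphere made of two unit squares sewn along their edges. A lattice point $(x,y)$ projects to one of its four corners. This corner is on the left or right according as $x$ is even or odd, and at the bottom or top according as $y$ is even or odd. We regard $S^3$ as the union of two cones on $\Sigma$, the *inner* and *outer* balls.

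An affine map of the plane that takes $\mathbb Z^2$ onto itself induces a homeomorphism of $\Sigma$ permuting the corners. Extend it to $S^3$ by coning, keeping the two balls if the determinant is $1$ and exchanging them if it is $-1$. The extension preserves orientation, so by (A) it carries every link to an isotopic link.

The lines in direction $(q,p)$ through lattice points project to two disjoint arcs in $\Sigma$, the *arcs of slope* $p/q$. Pushing their interiors into the inner ball gives a tangle $T(p/q)$. Thus $T(0)=[0]$ and $T(\infty)=[\infty]$. The tangle $T(1)$ has one crossing, and we choose which square faces the viewer so that $T(1)=[+1]$.

**Lemma 1.** *A rational tangle with fraction $p/q$ is isotopic to $T(p/q)$.*

*Proof.* The shear $(x,y)\mapsto(x,y+x)$ holds the left edge still and rotates the circles $x=\text{const}$ progressively, until the right edge has made a half turn. So it adds a half twist on the right. This twist is $[+1]$, as one sees by applying the shear to $T(0)$. In the same way the shears
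$$(x,\,y+x-1),\qquad (x+y,\,y),\qquad (x+y-1,\,y)$$
attach $[+1]$ on the left, at the top and at the bottom. Their inverses attach $[-1]$. Each of these maps changes the slope by the rule that defines the fraction, and the lemma follows by induction. $\square$

**The closure.** Let $K(p/q)$ be the numerator closure of $T(p/q)$. It consists of two *inner arcs* of slope $p/q$ and two *outer arcs*, which are the top and bottom edges pushed into the outer ball. If $p$ is odd it is a knot. If $p$ is even, the two outer arcs lie on different components.

When $q$ is odd, each of the four arcs joins a left corner to a right corner. The *standard orientation* directs the inner arcs from left to right and the outer arcs from right to left. We denote this oriented link by $\vec K(p/q)$, and we write $\sim$ for isotopy.

**Lemma 2.** *In (ii)–(iv) let $q$ and $q'$ be odd.*

- *(i) If $q\equiv q'$ or $qq'\equiv1 \pmod p$, then $K(p/q)\sim K(p/q')$.*
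- *(ii) $\vec K(p/q)$ is isotopic to its reverse. It also has an isotopy to itself that exchanges the outer arcs.*
- *(iii) If $q\equiv q'$ or $qq'\equiv1\pmod{2p}$, then $\vec K(p/q)\sim\vec K(p/q')$.*
- *(iv) If $p$ is even, reversing either component of $\vec K(p/q)$ gives a link isotopic to $\vec K(p/(q+p))$.*

*Proof.* Translation by $(1,0)$ preserves slopes and exchanges left with right. Translation by $(0,1)$ preserves slopes and sides, and exchanges top with bottom. This proves (ii).

The shear $(x,y)\mapsto(x+y,y)$ takes $K(p/q)$ to $K(p/(q+p))$. It fixes the bottom edge and reverses the top edge, which together with (ii) proves (iv). Its square fixes all four corners and so respects the standard orientations. Its powers therefore give the first cases of (i) and (iii).

Finally, if $qq'=1+np$, use the map
$$(x,y)\mapsto(q'x-ny,\ px-qy).$$
It has determinant $-1$, and it sends $(q,p)$ to $(1,0)$ and $(1,0)$ to $(q',p)$. Hence it exchanges inner and outer arcs and takes $K(p/q)$ to $K(p/q')$, which completes (i). If $q'$ is odd and $n$ is even, it also sends left corners to left corners. It then takes $\vec K(p/q)$ to the reverse of $\vec K(p/q')$, and (ii) completes (iii). $\square$

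## 3. The Link Group and Its Signs

In this section $q$ is odd and $p\geq1$. For an integer $n$ not divisible by $p$, put $s(n)=(-1)^{\lfloor n/p\rfloor}$. Then
$$s(-n)=-s(n),\qquad s(n+p)=-s(n).\tag{1}$$
For $k$ not divisible by $p$, put
$$\varepsilon_q(k)=s(k)\,s(qk).$$
By (1), this sign depends only on $k$ modulo $p$, and $\varepsilon_q(-k)=\varepsilon_q(k)$. For $0<k<p$ it equals $(-1)^{\lfloor kq/p\rfloor}$.

**The presentation.** Project $\vec K(p/q)$ onto $\Sigma$, with the outer arcs as overpasses. Let $a$ and $b$ be the meridians of the bottom and top arcs. Write $\mu_k=a$ for even $k$ and $\mu_k=b$ for odd $k$.

An inner arc lifts to the segment from $(0,i)$ to $(q,i+p)$. For $0<k<p$ it passes under the line $y=i+k$, whose meridian is $\mu_{i+k}$, at $x=kq/p$. The horizontal lines are directed from odd $x$ to even $x$, so their direction alternates from one unit interval to the next. The sign of this crossing is therefore $\varepsilon_q(k)$, once the convention for the sense of meridians and crossings is suitably fixed, the same for all $p$ and $q$. Thus the arc reads the word
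$$w_i=\mu_{i+1}^{\varepsilon_q(1)}\mu_{i+2}^{\varepsilon_q(2)}\cdots\mu_{i+p-1}^{\varepsilon_q(p-1)} .$$
Eliminating the generators between consecutive undercrossings in (B), we obtain the link group
$$G=\langle\, a,b\mid a\,w_0=w_0\,\mu_p,\quad b\,w_1=w_1\,\mu_{p+1}\,\rangle .\tag{2}$$
The two relations differ by the exchange of $a$ and $b$. We also put
$$\ell=w_0w_p .$$
By (B), $\ell$ is a longitude paired with $a$ when $p$ is odd, and the square of one when $p$ is even.

For example, the figure-eight knot $\vec K(5/3)$ has signs $+,-,-,+$, and $\ell=ba^{-1}b^{-1}a\cdot ab^{-1}a^{-1}b$.

By a *meridian* we now mean any conjugate of $a$ or $b$. Let $N$ be the normal subgroup generated by the squares of all meridians. Modulo $N$ the exponents in $w_i$ are irrelevant, so the relations (2) become $(ab)^p=1$. Also $\ell$ cancels from the middle outward, because $\mu_{p-k}=\mu_{p+k}$. Hence
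$$|G/N|=2p\qquad\text{and}\qquad \ell\in N.\tag{3}$$
The excluded link $\vec K(0/1)$ is the two-component unlink. Its group is free on two meridians, so $G/N$ is infinite.

**The action.** Let $p\ge2$, and picture $\mathbb Z_p\times\mathbb Z$ as $p$ vertical columns. For $j\in\mathbb Z_p$, let $t_j$ raise column $j$ by one step and fix the other columns. Let $r_j$ be the reflection $(k,h)\mapsto(2j-k,h)$. Permutations are composed from right to left. The $t_j$ are a basis of a free abelian group, and $r_it_jr_i=t_{2i-j}$. Put
$$A=t_0r_0,\qquad B=t_1r_1,\qquad E=\prod_{k=1}^{p-1}t_k^{\varepsilon_q(k)} .$$
Since $\varepsilon_q(-k)=\varepsilon_q(k)$, the element $E$ commutes with $r_0$, and hence with $A$.

**Lemma 3.** *The assignment $a\mapsto A$, $b\mapsto B$ defines an action $\rho$ of $G$, and $\rho(\ell)=E^2$.*

*Proof.* Let $d_n=r_1r_0r_1\cdots$, with $n$ factors. It acts on the columns by $k\mapsto k+n$ if $n$ is even, and by $k\mapsto n+1-k$ if $n$ is odd. So $d_nt_1=t_{n+1}d_n$ in the first case, and $d_nt_0=t_{n+1}d_n$ in the second. Since $A^{\pm1}=t_0^{\pm1}r_0$ and $B^{\pm1}=t_1^{\pm1}r_1$, induction on $n$ gives
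$$\underbrace{B^{e_1}A^{e_2}B^{e_3}\cdots}_{n\text{ factors}}=t_1^{e_1}t_2^{e_2}\cdots t_n^{e_n}\,d_n\qquad(e_i=\pm1).\tag{4}$$

By (4), the two sides of the first relation in (2) act as
$$t_0r_0\,E\,d_{p-1}=E\,t_0\,r_0d_{p-1}\qquad\text{and}\qquad E\,t_0\,d_p .$$
These agree, because $r_0d_{p-1}=d_p$ by the formulas for $d_n$. Conjugation by $(k,h)\mapsto(1-k,h)$ exchanges $A$ and $B$, so the second relation holds too.

Finally, $a\ell=w_0\mu_pw_p$ is an alternating word of length $2p-1$. By (4) it acts as $E\,t_0\,E\,d_{2p-1}=E^2t_0r_0=AE^2$. Hence $\rho(\ell)=E^2$. $\square$

**Colors.** An element $g\in G$ permutes the columns by a map of the form $k\mapsto\pm k+\text{const}$, which we write $k\mapsto g\cdot k$. We have $\rho(g)t_j\rho(g)^{-1}=t_{g\cdot j}$. Moreover $A^2=t_0^2$ and $B^2=t_1^2$. So every meridian $\mu$ has a unique *color* $c(\mu)\in\mathbb Z_p$ with
$$\rho(\mu^2)=t_{c(\mu)}^2 .$$
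Here $c(a)=0$, $c(b)=1$, and
$$c(g\mu g^{-1})=g\cdot c(\mu),\qquad \mu\cdot k=2c(\mu)-k.\tag{5}$$
The last formula holds for $a$ and $b$, and it persists under conjugation because $G$ acts on the columns by affine maps.

**Proposition 1.** *Suppose $\vec K(p/q)\sim\vec K(p'/q')$, where $p,p'\ge0$. Then $p=p'$. If $p\ge2$, there is a unit $u$ of $\mathbb Z_p$ such that*
$$\varepsilon_q(k)=\varepsilon_{q'}(uk)\qquad\text{for all }k\ne0\text{ in }\mathbb Z_p .$$

*Proof.* Use (C) to identify the two groups, and mark with primes the objects that come from the second link. The two links have the same meridians, so $N=N'$. Thus $p=p'$, by (3) and the remark on the unlink.

Let $p\ge2$. By Lemma 2(ii) we may assume that the isotopy matches the components containing the bottom arcs. By (C) we may then arrange that $a=a'$ and $\ell=\ell'a^n$ for some $n$.

We first compare the two colorings. Put $u=c'(b)$, and write $g*k$ for the action on columns coming from $\rho'$. By (5),
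$$a*(uk)=-uk=u\,(a\cdot k),\qquad b*(uk)=2u-uk=u\,(b\cdot k).$$
Since $a$ and $b$ generate $G$, we get $g*(uk)=u\,(g\cdot k)$ for every $g\in G$. The equation $c'=uc$ holds on $a$ and $b$, so by (5) it holds on all meridians. Taking the meridian $b'$ gives $1=u\,c(b')$, so $u$ is a unit.

Now by (3), $\ell$ is a product of squares of meridians and their inverses. A square that acts as $t_k^2$ under $\rho$ acts as $t_{uk}^2$ under $\rho'$. Lemma 3 for the first link therefore gives
$$\rho'(\ell)=\prod_{k\ne0}t_{uk}^{\,2\varepsilon_q(k)},$$
while Lemma 3 for the second link gives
$$\rho'(\ell)=\rho'(\ell')A^n=\Big(\prod_{k\neq0}t_k^{\,2\varepsilon_{q'}(k)}\Big)\,t_0^nr_0^n .$$
Take a point in column $uk$, with $k\ne0$. The first expression changes its height by $2\varepsilon_q(k)$. The second changes it by $2\varepsilon_{q'}(\pm uk)=2\varepsilon_{q'}(uk)$. $\square$

For example, the sign sequences of $7/1$, $7/3$ and $7/5$ are
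$$(+,+,+,+,+,+),\qquad(+,+,-,-,+,+),\qquad(+,-,+,+,-,+).$$
So the first knot differs from the other two. The last two sequences are related by $u=3$, in agreement with $3\cdot5\equiv1\pmod{14}$.

## 4. The Arithmetic of the Signs

Fix $p\ge2$. For $r$ prime to $p$ with $0<r<p$, let $J(r)$ be the set of $k\in\{1,\dots,p-2\}$ for which $s(rk)\ne s(r(k+1))$. Such a sign change occurs exactly when a multiple of $p$ lies between $rk$ and $r(k+1)$. Hence
$$J(r)=\{\lfloor jp/r\rfloor:\ 1\le j\le r-1\},$$
and this set has $r-1$ elements.

It follows that, for any $r$ prime to $p$,
$$\text{the sequence } s(r),\,s(2r),\dots,s((p-1)r)\text{ determines } r \text{ modulo } 2p.\tag{6}$$
Indeed, we may take $|r|<p$. Then the first term is the sign of $r$, and there are $|r|-1$ sign changes.

**Lemma 4.** *Let $\alpha,\beta,\gamma$ be prime to $p$, and suppose that*
$$s(\alpha k)\,s(\beta k)\,s(\gamma k)=1\qquad\text{for }0<k<p.$$
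*Then one of $\alpha,\beta,\gamma$ is congruent to $\pm1$ modulo $p$.*

*Proof.* We may assume $p\ge3$. Replace each of the three numbers by its distance to the nearest multiple of $p$. By (1), this multiplies the product by a factor of the form $\pm1$ or $\pm(-1)^k$. The new numbers lie strictly between $0$ and $p/2$, so the new product equals $1$ at $k=1$ and at $k=2$. The factor is therefore identically $1$, and the hypothesis still holds.

If the lemma fails, we may thus assume $2\le\alpha\le\beta\le\gamma<p/2$. We use two observations.

- **(a)** Each integer lies in an even number of the sets $J(\alpha),J(\beta),J(\gamma)$, because the product never changes sign.
- **(b)** None of these sets contains two consecutive integers. Indeed, the sequence $\lfloor jp/r\rfloor$ increases in steps of $\lfloor p/r\rfloor$ or $\lfloor p/r\rfloor+1$, and here $p/r>2$.

Since $J(\alpha)$ is not empty, (a) gives $\beta<\gamma$. Let $m=\lfloor p/\gamma\rfloor\in J(\gamma)$. By (a), $m$ lies in $J(\alpha)$ or $J(\beta)$. The least elements of these sets satisfy $\lfloor p/\alpha\rfloor\ge\lfloor p/\beta\rfloor\ge m$, so $\lfloor p/\beta\rfloor=m$.

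Thus the sequences $\lfloor jp/\gamma\rfloor\le\lfloor jp/\beta\rfloor$ both start from $0$ and advance in steps of $m$ or $m+1$. They differ at $j=\beta$. At the first index $j$ where they differ, their values must be $k$ and $k+1$ for some $k$.

Since $1\le j\le\beta<\gamma$, we have $k\in J(\gamma)$. In particular $k+1<p$, so $j<\beta$ and $k+1\in J(\beta)$. By (b), $k\notin J(\beta)$ and $k+1\notin J(\gamma)$. By (a), both $k$ and $k+1$ lie in $J(\alpha)$. This contradicts (b). $\square$

**Proposition 2.** *Let $q,q'$ be odd, and let $q,q',u$ be prime to $p$. If $\varepsilon_q(k)=\varepsilon_{q'}(uk)$ for $0<k<p$, then $q\equiv q'$ or $qq'\equiv1\pmod{2p}$.*

*Proof.* Adding $p$ to $u$ if necessary, we may take $u$ odd, so that it is a unit modulo $2p$. The hypothesis says that
$$s(qk)\,s(uk)\,s(uq'k)=1\qquad\text{for }0<k<p.$$
By Lemma 4, we can choose $(\alpha,\beta,\gamma)$ among
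$$(q,\,u,\,uq'),\qquad(u,\,q,\,uq'),\qquad(uq',\,q,\,u)$$
so that $\alpha=\delta+np$ with $\delta=\pm1$. As $\beta$ is odd, (1) gives, for $0<k<p$,
$$s(\alpha\beta k)=\delta(-1)^{nk}s(\beta k)=s(\alpha k)\,s(\beta k)=s(\gamma k).$$
By (6), $\alpha\beta\equiv\gamma\pmod{2p}$. Cancelling $u$, we obtain $q\equiv q'$ in the first two cases and $qq'\equiv1$ in the third. $\square$

## 5. The Classification

**The standard orientation.** For odd $q$ and $q'$ we have now shown that
$$\vec K(p/q)\sim\vec K(p'/q')\iff p=p'\ \text{ and }\ \big(q\equiv q'\ \text{ or }\ qq'\equiv1\pmod{2p}\big).\tag{7}$$
Sufficiency is Lemma 2(iii), and necessity follows from Propositions 1 and 2. When $p=p'\le1$ the congruence $q\equiv q'$ is automatic.

By Lemma 1, the closures in Theorems 1 and 2 are $K(p/q)$ and $K(p'/q')$. It remains only to compare their orientations with the standard ones.

**The unoriented case.** *Proof of Theorem 1.* Sufficiency is Lemma 2(i). Conversely, suppose $K(p/q)\sim K(p'/q')$. If $q$ is even then $p$ is odd, and by Lemma 2(i) we may replace $q$ by $q+p$. So we may assume that $q$ is odd, and likewise $q'$.

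Give the first link its standard orientation, and transport this orientation to the second link by the isotopy. By Lemma 2(ii) and (iv), the result is isotopic either to $\vec K(p'/q')$ or, with $p'$ even, to $\vec K(p'/(q'+p'))$. In both cases (7) gives $p=p'$, and reducing its congruences modulo $p$ gives condition 2. $\square$

**The oriented case.** *Proof of Theorem 2.* In each tangle exactly one upper end and one lower end point inward, and these are the same ends for both tangles.

Suppose the inward ends are on the same side. Then both links carry the standard orientation or its reverse, and the theorem follows from (7) and Lemma 2(ii).

Otherwise the inward ends are diagonally opposite. No strand can join two inward ends, whereas the strands of $T(p/q)$ join diagonally opposite corners when $p$ and $q$ are both odd. Hence $p$ and $p'$ are even, and each link is obtained from the standard one by reversing one component. By Lemma 2(iv), the links are isotopic to $\vec K(p/(q+p))$ and $\vec K(p'/(q'+p'))$.

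Now apply (7). When $p=p'$ is even and $q,q'$ are odd, we have
$$(q+p)-(q'+p)=q-q',\qquad (q+p)(q'+p)=qq'+p\,(q+q'+p)\equiv qq'\pmod{2p}.$$
So the conditions in (7) are exactly those of the theorem. $\square$

## References

- **[BS]** C. Bankwitz and H. G. Schumann, Über Viergeflechte, *Abh. Math. Sem. Univ. Hamburg* 10 (1934), 263–284.
- **[Bo]** F. Bonahon, Difféotopies des espaces lenticulaires, *Topology* 22 (1983), 305–314.
- **[Br]** E. J. Brody, The topological classification of the lens spaces, *Ann. of Math.* 71 (1960), 163–184.
- **[Bu]** G. Burde, Verschlingungsinvarianten von Knoten und Verkettungen mit zwei Brücken, *Math. Z.* 145 (1975), 235–242.
- **[BZ]** G. Burde and H. Zieschang, *Knots*, 2nd ed., de Gruyter, 2003.
- **[CX]** T. Cheetham-West and X. Xu, Profinite rigidity for two-bridge links and 3-tangle Montesinos links, arXiv:2603.20822.
- **[C]** J. H. Conway, An enumeration of knots and links, and some of their algebraic properties, in *Computational Problems in Abstract Algebra*, Pergamon, 1970, 329–358.
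- **[HM]** R. Hartley and K. Murasugi, Covering linkage invariants, *Canad. J. Math.* 29 (1977), 1312–1339.
- **[HT]** A. Hatcher and W. Thurston, Incompressible surfaces in 2-bridge knot complements, *Invent. Math.* 79 (1985), 225–246.
- **[KL]** L. H. Kauffman and S. Lambropoulou, On the classification of rational knots, *Enseign. Math.* 49 (2003), 357–410; arXiv:math/0212011.
- **[KR]** M. R. Khan and K. M. Rogers, An exposition of White's characterization of empty lattice tetrahedra, arXiv:1610.01981.
- **[MT]** W. Menasco and M. Thistlethwaite, The classification of alternating links, *Ann. of Math.* 138 (1993), 113–171.
- **[P]** K. A. Perko, On dihedral covering spaces of knots, *Invent. Math.* 34 (1976), 77–82.
- **[PY]** J. H. Przytycki and A. Yasuhara, Symmetry of links and classification of lens spaces, arXiv:math/0011119.
- **[Re]** K. Reidemeister, Homotopieringe und Linsenräume, *Abh. Math. Sem. Univ. Hamburg* 11 (1935), 102–109.
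- **[Rz]** B. Reznick, Clean lattice tetrahedra, arXiv:math/0606227.
- **[Ri]** R. Riley, Parabolic representations of knot groups, I, *Proc. London Math. Soc.* 24 (1972), 217–242.
- **[S]** H. Schubert, Knoten mit zwei Brücken, *Math. Z.* 65 (1956), 133–170.
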